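\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\IL}{I_{\mathrm L}}
\newcommand{\IS}{I_{\mathrm S}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tolaw}{\overset{\mathcal L}{\longrightarrow}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title{\bf A short proof of the limit theorem for sample autocovariances under multivariate long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
D\"uker (2020) found the joint functional limit of the sample autocovariances of a two-sided linear process with both short- and long-range dependent components. Some entries converge to Brownian motions and others to processes of Rosenblatt type. We derive this result from Doob's inequality and the invariance principle for $m$-dependent sequences. One bound serves both regimes, tightness needs no separate argument, and four moments suffice in place of five. The linear version of the argument covers the sample mean with two moments. We also correct the accompanying assertions on independence and non-degeneracy.
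\end{abstract}

\section{Introduction}
This paper gives a short proof of the functional limit theorem for multivariate sample autocovariances in D\"uker (2020, Theorem 4.1), and of its companion for the sample mean. Background on long-range dependence can be found in Giraitis et al.\ (2012).

The model is the $\RR^p$-valued linear process with components
\begin{equation}\label{eq:model}
X_{k,n}=\sum_{j\in\ZZ}\psi_{k,j}'\varepsilon_{n-j},\qquad k=1,\dots,p .
\end{equation}
Here $\psi_{k,j}\in\RR^p$, a prime denotes the transpose, and the $\varepsilon_j$ are centered i.i.d.\ vectors with identity covariance matrix. For some $0\le p_1\le p$, we impose D\"uker's two conditions.
\begin{itemize}
\item[(L)] For $k\le p_1$, there is $d_k\in(0,\frac12)$ with $|j|^{1-d_k}\psi_{k,j}\to\alpha_k^{\pm}$ as $j\to\pm\infty$. The $p_1\times p$ matrices $A^{\pm}$ with rows $(\alpha_k^\pm)'$ have rank $p_1$.
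\item[(S)] For $k>p_1$, there is $d_k<0$ with $\sup_{j\ne0}|j|^{1-d_k}|\psi_{k,j}|<\infty$. The vectors $\lambda_k=\sum_j\psi_{k,j}$, $k>p_1$, are linearly independent.
\end{itemize}
With $\gamma_{kl}(\ell)=\E X_{k,0}X_{l,\ell}$, the objects of study are
\[
S_{k,N}(t)=\sum_{n=1}^{\lfloor Nt\rfloor}X_{k,n},\qquad
Y_{kl,N,\ell}(t)=\frac1N\sum_{n=1}^{\lfloor Nt\rfloor}\big(X_{k,n}X_{l,n+\ell}-\gamma_{kl}(\ell)\big),\qquad t\in[0,1].
\]

Horv\'ath and Kokoszka (2008) established the change from a Gaussian to a Rosenblatt limit at $d=\frac14$ for univariate causal processes. Kouritzin (1995) obtained strong approximations in the Gaussian regime. D\"uker and Zoubouloglou (2025) treat causal Hilbert space-valued processes at $t=1$, with a separate argument for each regime.

The closest works are D\"uker (2020) and Bai and Taqqu (2013), on which it builds. The original proof has nine lemmas. It computes three families of covariance asymptotics, removes the diagonal terms, proves a limit theorem for off-diagonal quadratic forms, and joins the regimes by successive approximations of finite-dimensional distributions. Tightness is then quoted from other sources.

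Our argument rests on one observation. Expand $X_{k,n}X_{l,n+\ell}$ as a sum over pairs of lags, and group the pairs by the lag $i$ that is nearer to zero. Each group consists of five forward or backward martingale difference sequences in $n$. By Doob's inequality, it contributes at most of order
\[
\sqrt N\,(1+|i|)^{d_k+d_l-3/2}
\]
to the maximal partial sum (for $k,l\le p_1$, say). If $d_k+d_l<\frac12$, this is summable, so only bounded lags matter and an $m$-dependent sequence remains. If $d_k+d_l>\frac12$, the same bound shows that only lags of order $N$ matter. What remains is then close to the time integral of a product of two continuous linear functionals of the random walk of the innovations. Both approximations are uniform in $t$, so a single invariance principle finishes the proof.

Several ingredients are known. Applying Doob's inequality term by term to a martingale decomposition is the method associated with Hannan (1979), and Wu et al.\ (2010) use martingale projections for causal sample covariances. Adjoining the innovations to an $m$-dependent truncation comes from Bai and Taqqu (2013). Step-function approximation of kernels goes back to Surgailis (1982), and the Rosenblatt process appears as a limit of integrals of regularized squares in Pipiras and Taqqu (2010). Ben Hariz (2026) combines truncation with a maximal inequality for functions of Gaussian sequences. What we add is the grouping above, which accommodates two-sided filters, and its use in both regimes.

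Section \ref{s:prelim} sets up the notation, the limit processes and two quoted facts. Sections \ref{s:mean} and \ref{s:cov} state the results for the sample mean and the sample autocovariances. Some side assertions of the original theorems are false as printed; Remarks \ref{r:mean} and \ref{r:cov} identify them. All theorems are proved in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}
We write $|\cdot|$ for the Euclidean norm and $\langle j\rangle=1+|j|$. Constants $C$ never depend on the parameters $N,M,m,\eta$ used below. The size of a process $V$ on $[0,1]$ is measured by
\[
\|V\|_*=\Big(\E\sup_{0\le t\le1}|V(t)|^2\Big)^{1/2}.
\]
A \emph{filter} is a sequence $a=(a_j)_{j\in\ZZ}$ in $\RR^p$ with $\|a\|^2=\sum_j|a_j|^2<\infty$. Put
\[
X_n(a)=\sum_j a_j'\varepsilon_{n-j},\qquad a^{\le m}_j=a_j\ind_{\{|j|\le m\}},\qquad a^{>m}=a-a^{\le m}.
\]
Then $X_{l,n+\ell}=X_n(\psi_l^{(\ell)})$ for $\psi_l^{(\ell)}=(\psi_{l,j+\ell})_j$. We abbreviate $\psi_l=\psi_l^{(0)}$.

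Let $\bar d_k=d_k$ for $k\le p_1$. For $k>p_1$, let $\bar d_k$ be positive and so small that $\bar d_k+\bar d_l<\frac12$ for all $l$. For each fixed $\ell$, conditions (L) and (S) give
\begin{equation}\label{eq:decay}
|\psi_{k,j+\ell}|\le C\langle j\rangle^{\bar d_k-1}.
\end{equation}
We shall also use the scaling identity
\begin{equation}\label{eq:beta}
\int_\RR|x|^{d-1}|x+r|^{e-1}dx=c_{d,e}|r|^{d+e-1}<\infty,\qquad d,e\in(0,\tfrac12),\ r\neq0 .
\end{equation}

The limits are built from a standard two-sided Brownian motion $W$ in $\RR^p$. For square integrable $u:\RR\to\RR^p$ and $f:\RR^2\to\RR^{p\times p}$, let $I_1(u)=\int u(x)'W(dx)$, and let $I_2(f)$ be the double Wiener--It\^o integral of $W(dx)'f(x,y)W(dy)$. With $\tilde f(x,y)=\frac12(f(x,y)+f(y,x)')$, one has (Nualart, 2006, Section 1.1)
\begin{equation}\label{eq:ito}
\E I_2(f)^2=2\|\tilde f\|_{L^2}^2\le2\|f\|_{L^2}^2,\qquad
I_1(u)I_1(w)-\int u'w=I_2\big(u(x)w(y)'\big).
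\end{equation}
For $k\le p_1$, set $g_k(x)=\alpha_k^{\pm}|x|^{d_k-1}$ for $\pm x>0$, and $g_k(0)=0$. For $k,l\le p_1$ with $d_k+d_l>\frac12$, define
\begin{equation}\label{eq:Z}
Z_{kl}(t)=I_2(f_{kl,t}),\qquad f_{kl,t}(x,y)=\int_0^tg_k(v-x)g_l(v-y)'dv,\qquad t\in[0,1].
\end{equation}
The kernel is dominated by a multiple of $F(x,y)=\int_0^1|v-x|^{d_k-1}|v-y|^{d_l-1}dv$. By \eqref{eq:beta},
\begin{equation}\label{eq:F}
\|F\|_{L^2}^2=C\int_0^1\!\!\int_0^1|v-w|^{2d_k+2d_l-2}dv\,dw<\infty .
\end{equation}

Next we discretize $g_k$. For integers $M,N\ge1$ and $k\le p_1$, introduce a step function and a filter,
\[
g_k^M(x)=g_k(\lfloor Mx\rfloor/M)\ind_{[-M,M)}(x),\qquad \phi_{k,j}=N^{d_k-1}g_k^M(j/N).
\]
The dependence of $\phi_k$ on $M$ and $N$ is suppressed. Define $W_N$ by $W_N(0)=0$ and $W_N(y)-W_N(x)=N^{-1/2}\sum_{x<s/N\le y}\varepsilon_s$ for $x<y$. For a path $w$, let
\[
U_k^M[w](v)=\sum_{r=-M^2}^{M^2-1}g_k\big(\tfrac rM\big)'\Big(w\big(v-\tfrac rM\big)-w\big(v-\tfrac{r+1}M\big)\Big).
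\]
Directly from the definitions,
\begin{equation}\label{eq:U}
X_n(\phi_k)=N^{d_k-1/2}\,U_k^M[W_N](n/N),\qquad U_k^M[W](v)=I_1\big(g_k^M(v-\cdot)\big).
\end{equation}

\begin{proposition}\label{p:step}
Let $k\le p_1$. Then $|g_k^M(x)|\le C|x|^{d_k-1}$ and $|\phi_{k,j}|\le C\langle j\rangle^{d_k-1}$. For fixed $\ell$ and $\eta>0$,
\[
N^{1/2-d_k}\big\|(\psi_k^{(\ell)}-\phi_k)^{>\eta N}\big\|\to0\qquad\text{as }\min(M,N)\to\infty .
\]
\end{proposition}
\begin{proof}
The point $\lfloor Mx\rfloor/M$ is either zero or at least $|x|/2$ in modulus. This gives the first bound, and the second follows because $\phi_{k,0}=0$. The square of the displayed quantity equals
\[
\int_\RR\Big|N^{1-d_k}\psi_{k,\lfloor Nx\rfloor+\ell}-g_k^M(\lfloor Nx\rfloor/N)\Big|^2\ind_{\{|\lfloor Nx\rfloor|>\eta N\}}dx .
\]
For $x\ne0$, both terms of the difference tend to $g_k(x)$. The integrand is at most $C\max(|x|,\eta)^{2d_k-2}$, so dominated convergence applies.
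\end{proof}

Convergence in law always refers to the uniform metric on $D[0,1]^q$. All paths below lie in $\mathbb D^q$, where $\mathbb D$ is the uniform closure of the right-continuous step functions with rational jump points. This is a separable Banach space containing $C[0,1]$, so no measurability problem arises. We quote two facts.
\begin{itemize}
\item[(A)] (Billingsley, 1956; vectors are covered by the Cram\'er--Wold device.) Let $(\xi_n)_{n\in\ZZ}$ be a strictly stationary, centered, square integrable and $m$-dependent sequence in $\RR^q$. Form its partial sum process in the same way as $W_N$. On every compact interval, this process converges in law to a two-sided Brownian motion with the possibly singular covariance matrix $\sum_r\E\xi_0\xi_r'$.
\item[(B)] (Dehling et al., 2009, Theorem 2.) Let $V_N,V_N^M,V^M$ be random elements of a separable Banach space. Suppose that $V_N^M\tolaw V^M$ for each $M$, and that $\lim_M\limsup_N\operatorname{P}(\|V_N-V_N^M\|>\epsilon)=0$ for each $\epsilon>0$. Then $(V_N)_N$ and $(V^M)_M$ converge in law to a common limit.
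\end{itemize}
Fact (B) follows from the completeness of the Prokhorov metric.

\section{Convergence of the sample mean process}\label{s:mean}
The limit is the Gaussian process $\mathcal G$ with components
\[
\mathcal G_k(t)=I_1\Big(\int_0^tg_k(v-\cdot)\,dv\Big)\quad(k\le p_1),\qquad \mathcal G_k(t)=\lambda_k'W(t)\quad(k>p_1).
\]
Its first block is an operator fractional Brownian motion.

\begin{theorem}\label{t:mean}
Assume (L) and (S). Let $h_k=\frac12+\max(d_k,0)$. Then $(N^{-h_k}S_{k,N})_{k\le p}\tolaw\mathcal G$ in $D[0,1]^p$. The covariance matrix at $t=1$ converges to that of $\mathcal G(1)$, which is non-singular.
\end{theorem}

\begin{remark}\label{r:mean}
This is Theorem 3.3 of D\"uker (2020), with two moments instead of $2+\delta$. For $k\le p_1<l$, we obtain
\[
\E\mathcal G_k(1)\mathcal G_l(1)=\frac{\lambda_l'(\alpha_k^++\alpha_k^-)}{d_k(d_k+1)} .
\]
The original states that these components are uncorrelated when $d_k+d_l<0$. That cannot hold in general, because (S) remains true when $d_l$ is moved closer to zero.
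\end{remark}

\section{Convergence of the sample autocovariance process}\label{s:cov}
As in the original, the entries are divided into
\[
\IL=\{(k,l):d_k+d_l>\tfrac12\},\qquad \IS=\{(k,l):d_k+d_l<\tfrac12\}.
\]
On $\IL$ we have $k,l\le p_1$, and on $\IS$ we have $\bar d_k+\bar d_l<\frac12$. Fix a maximal lag $L$. The limit of the first block is $Z^{\mathrm L}=(Z_{kl})_{(k,l)\in\IL}$ from \eqref{eq:Z}, which is D\"uker's Rosenblatt-type process written entry by entry.

For the second block, let $\kappa(u_1,\dots,u_4)$ be the joint cumulant of $u_1'\varepsilon_0,\dots,u_4'\varepsilon_0$. Let $G^{\mathrm S}_\ell=(G_{kl,\ell})_{(k,l)\in\IS}$, $0\le\ell\le L$, be processes which together with $W$ form a two-sided Brownian motion with
\begin{align}
\E G_{k_1l_1,\ell_1}(1)G_{k_2l_2,\ell_2}(1)
&=\sum_{r\in\ZZ}\Big(\gamma_{k_1k_2}(r)\gamma_{l_1l_2}(r+\ell_2-\ell_1)+\gamma_{k_1l_2}(r+\ell_2)\gamma_{l_1k_2}(r-\ell_1)\Big)\notag\\
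&\quad+\sum_{i,j\in\ZZ}\kappa(\psi_{k_1,i},\psi_{l_1,i+\ell_1},\psi_{k_2,j},\psi_{l_2,j+\ell_2}),\label{eq:GG}\\
\E G_{kl,\ell}(1)W(1)&=c_{kl,\ell}:=\sum_{j\in\ZZ}\E\big[(\psi_{k,j}'\varepsilon_0)(\psi_{l,j+\ell}'\varepsilon_0)\,\varepsilon_0\big].\label{eq:GW}
\end{align}
The proof shows that these series converge and define a covariance.

\begin{theorem}\label{t:main}
Assume (L), (S) and $\E|\varepsilon_0|^4<\infty$. Then
\begin{multline*}
\Big(\big(N^{1-d_k-d_l}Y_{kl,N,\ell}\big)_{(k,l)\in\IL},\ \big(N^{1/2}Y_{kl,N,\ell}\big)_{(k,l)\in\IS};\ \ell=0,\dots,L\Big)\\
\tolaw\big(Z^{\mathrm L},G^{\mathrm S}_\ell;\ \ell=0,\dots,L\big)
\end{multline*}
in $D[0,1]^q$, where $q=(L+1)(|\IL|+|\IS|)$. The limit has continuous paths, and $Z^{\mathrm L}$ is uncorrelated with each $G^{\mathrm S}_\ell$. The covariance matrix of the left-hand side at $t=1$ converges to that of the limit.
\end{theorem}

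\begin{proposition}\label{p:limit}
Under the assumptions of Theorem \ref{t:main}, the following hold.
\begin{itemize}
\item[(i)] $Z^{\mathrm L}$ and $G^{\mathrm S}_\ell$ are independent if and only if $c_{k_1l_1,\ell}'\alpha_k^{+}=c_{k_1l_1,\ell}'\alpha_k^{-}=0$ for all $(k_1,l_1)\in\IS$ and all $k$ that occur in a pair of $\IL$.
\item[(ii)] $Z_{kl}=Z_{lk}$, and the covariance matrix of $(Z_{kl}(1))_{(k,l)\in\IL,\,k\le l}$ is non-singular.
\end{itemize}
\end{proposition}

\begin{remark}\label{r:cov}
Theorem \ref{t:main} contains the convergence asserted in Theorem 4.1 of D\"uker (2020), where five moments are assumed. The printed statement needs the following corrections.
\begin{itemize}
\item[(a)] The short-range entries must be multiplied by $N^{1/2}$, as they are in the original proof, and not divided by it. The printed versions of \eqref{eq:GG} and \eqref{eq:GW} contain transposed indices and a superfluous summation, respectively.
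\item[(b)] The two blocks are said not to be independent. For symmetric innovations all $c_{kl,\ell}$ vanish, and they are independent. Proposition \ref{p:limit}(i) gives the exact condition.
\item[(c)] Both limiting covariance matrices are said to be non-singular. For $Z^{\mathrm L}$, this holds once the repeated entries are deleted. For $G^{\mathrm S}_\ell$, it can fail even when $p=1$: if $X_n=\varepsilon_n=\pm1$, then $G^{\mathrm S}_0=0$.
\end{itemize}
\end{remark}

\begin{remark}
For tightness on $\IS$, the original proof invokes Theorem 3.8(2.d) of Bai and Taqqu (2013). That criterion is the source of the fifth moment. It also requires absolutely summable coefficients, so it does not apply as stated when a factor satisfies (L). Lemma \ref{l:cut} covers these entries as well.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:mean}}
Let $R_N(a)(t)=\sum_{n=1}^{\lfloor Nt\rfloor}X_n(a)$. The triangle inequality in $n$, and Doob's inequality for each lag $j$, give
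\[
\|R_N(a)\|_*\le N\|a\|,\qquad \|R_N(a)\|_*\le2\sqrt N\sum_j|a_j| .
\]
Replace $\psi_k$ by $\psi_k^{\le M}$ if $k>p_1$, and by $\phi_k$ if $k\le p_1$. In the first case, the normalized error is at most $2\sum_{|j|>M}|\psi_{k,j}|$. In the second, use the Doob bound for $|j|\le\eta N$ and the other bound for $|j|>\eta N$:
\[
N^{-h_k}\|R_N(\psi_k-\phi_k)\|_*\le C(\eta+1/N)^{d_k}+N^{1/2-d_k}\|(\psi_k-\phi_k)^{>\eta N}\| .
\]
By Proposition \ref{p:step}, and since $\eta$ is arbitrary, all errors vanish as $\min(M,N)\to\infty$.

By \eqref{eq:U}, the normalized approximations are
\[
\sum_{|j|\le M}\psi_{k,j}'\big(W_N(t-\tfrac jN)-W_N(-\tfrac jN)\big)\qquad\text{and}\qquad\frac1N\sum_{n=1}^{\lfloor Nt\rfloor}U_k^M[W_N](\tfrac nN).
\]
For fixed $M$, Donsker's theorem and the continuity of $W$ show that they converge jointly in law to $\sum_{|j|\le M}\psi_{k,j}'W(t)$ and $I_1(\int_0^tg_k^M(v-\cdot)dv)$. Their covariances converge too, because those of $W_N$ converge locally uniformly. As $M\to\infty$, these limits tend to $\mathcal G_k(t)$ in $L^2$ by dominated convergence, with the square integrable majorant $C\int_0^1|v-x|^{d_k-1}dv$. Fact (B) gives the convergence in law, and the $L^2$ error bounds give that of the covariances.

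Suppose that $\sum_k\mu_k\mathcal G_k(1)=0$. On $x<0$, the integrand of this Wiener integral is $\sum_{k\le p_1}\mu_k\alpha_k^+\int_0^1(v-x)^{d_k-1}dv$. Hence $\mu_k=0$ for $k\le p_1$ by (L), and then for $k>p_1$ by (S). \qed

\subsection{Proof of Theorem \ref{t:main}}
For filters $a$ and $b$, define the symmetric bilinear expression
\[
T_N(a,b)(t)=\sum_{n=1}^{\lfloor Nt\rfloor}\big(X_n(a)X_n(b)-\E X_0(a)X_0(b)\big),
\]
so that $NY_{kl,N,\ell}=T_N(\psi_k,\psi_l^{(\ell)})$. We first bound $T_N$ (Section \ref{ss:aux}). We then approximate the filters (Section \ref{ss:approx}) and pass to the limit in $N$ and in $M$ (Sections \ref{ss:N} and \ref{ss:M}).

\subsubsection{Auxiliary results}\label{ss:aux}
\begin{lemma}\label{l:max}
Let $\tau_a(i)=(\sum_{|j|\ge|i|}|a_j|^2)^{1/2}$. For all filters $a$ and $b$,
\begin{align}
\|T_N(a,b)\|_*&\le CN\|a\|\,\|b\|,\label{eq:crude}\\
\|T_N(a,b)\|_*&\le C\sqrt N\sum_{i\in\ZZ}\big(|a_i|\tau_b(i)+|b_i|\tau_a(i)\big).\label{eq:doob}
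\end{align}
\end{lemma}
\begin{proof}
Expanding the fourth power gives $\E X_0(a)^4\le(3+\E|\varepsilon_0|^4)\|a\|^4$. Thus \eqref{eq:crude} follows from the triangle and Cauchy--Schwarz inequalities. By \eqref{eq:crude} and bilinearity, it suffices to prove \eqref{eq:doob} for finitely supported filters.

Put $u_{n,i}=a_i'\varepsilon_{n-i}$ and $w_{n,i}=b_i'\varepsilon_{n-i}$. Grouping by the lag nearer to zero, we write the $n$-th summand of $T_N(a,b)$ as
\[
\sum_i\Big[(u_{n,i}w_{n,i}-a_i'b_i)+u_{n,i}\sum_{|j|\ge|i|,\,j\ne i}w_{n,j}+w_{n,i}\sum_{|j|>|i|}u_{n,j}\Big].
\]
Fix $i$, and split each inner sum into its parts with $j>i$ and $j<i$. The bracket becomes a sum of five stationary sequences in $n$. By independence, each has $L^2$ norm at most $C(|a_i|\tau_b(i)+|b_i|\tau_a(i))$.

The first sequence is centered and i.i.d. In the two with $j>i$, a centered function of $\varepsilon_{n-i}$ multiplies a function of earlier innovations, so they are martingale differences. In the two with $j<i$, it multiplies a function of later innovations, so they are martingale differences in reversed time.

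For any of these sequences $(D_n)$, Doob's inequality gives
\[
\Big\|\max_{s\le N}\Big|\sum_{n=1}^sD_n\Big|\Big\|_{L^2}\le4\sqrt N\,\|D_0\|_{L^2}.
\]
In the reversed case we use $\sum_{n=1}^s=\sum_{n=1}^N-\sum_{n=s+1}^N$ here. Summing over $i$ proves \eqref{eq:doob}.
\end{proof}

\begin{lemma}\label{l:cut}
Suppose that $|a_j|\le K\langle j\rangle^{d-1}$ and $|b_j|\le K\langle j\rangle^{e-1}$, where $d,e\in(0,\frac12)$. With $C$ depending only on $K,d,e$ and $\E|\varepsilon_0|^4$, we have for all real $m\ge0$
\begin{align}
\|T_N(a,b)-T_N(a^{\le m},b^{\le m})\|_*&\le C\sqrt N(1+m)^{d+e-1/2}&&\text{if }d+e<\tfrac12,\label{eq:short}\\
\|T_N(a,b)-T_N(a^{>m},b^{>m})\|_*&\le C\sqrt N(1+m)^{d+e-1/2}&&\text{if }d+e>\tfrac12.\label{eq:long}
\end{align}
\end{lemma}
\begin{proof}
Truncation preserves the hypotheses. By bilinearity and symmetry, it is therefore enough to bound $T_N(a^{>m},b)$ in the first case and $T_N(a^{\le m},b)$ in the second. We have $\tau_a(i)\le C\langle i\rangle^{d-1/2}$ and $\tau_b(i)\le C\langle i\rangle^{e-1/2}$. Hence in both cases the $i$-th term in \eqref{eq:doob} is at most $C\langle i\rangle^{d+e-3/2}$.

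In the first case, the terms with $|i|>m$ add up to at most $C(1+m)^{d+e-1/2}$. Those with $|i|\le m$ add up to $\|a^{>m}\|\sum_{|i|\le m}|b_i|\le C(1+m)^{d-1/2}(1+m)^{e}$.

In the second case, the terms with $|i|>m$ vanish, and the others add up to at most $C(1+m)^{d+e-1/2}$.
\end{proof}

\subsubsection{Approximation of the filters}\label{ss:approx}
Let $V_N$ be the left-hand side in Theorem \ref{t:main}. For an entry $(k,l,\ell)$, write $a=\psi_k$ and $b=\psi_l^{(\ell)}$. Define the corresponding entry of $V_N^M$ as
\[
N^{-1/2}T_N(a^{\le M},b^{\le M})\quad\text{on }\IS,\qquad N^{-d_k-d_l}T_N(\phi_k,\phi_l)\quad\text{on }\IL .
\]
We claim that
\begin{equation}\label{eq:approx}
\|V_N-V_N^M\|_*\to0\qquad\text{as }\min(M,N)\to\infty .
\end{equation}
On $\IS$, this is \eqref{eq:short} together with \eqref{eq:decay}. On $\IL$, take $m=\eta N$ and apply \eqref{eq:long} to both $(a,b)$ and $(\phi_k,\phi_l)$. Then compare the two remaining terms by \eqref{eq:crude}. The error is at most
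\[
C(\eta+1/N)^{d_k+d_l-1/2}+CN^{1-d_k-d_l}\Big(\|(a-\phi_k)^{>m}\|\,\|b^{>m}\|+\|\phi_k^{>m}\|\,\|(b-\phi_l)^{>m}\|\Big).
\]
Here $\|b^{>m}\|\le C(\eta N)^{d_l-1/2}$ and $\|\phi_k^{>m}\|\le C(\eta N)^{d_k-1/2}$. By Proposition \ref{p:step}, the second summand tends to zero for fixed $\eta$. Letting $\eta\to0$ proves \eqref{eq:approx}.

\subsubsection{Convergence for fixed $M$}\label{ss:N}
Let $\xi_n$ consist of $\varepsilon_n$ and the centered products $X_n(a^{\le M})X_n(b^{\le M})$ for all entries in $\IS$ and all lags $\ell\le L$. This sequence is stationary, square integrable and $2M$-dependent. By (A), its partial sum process converges in law on $[-M,M+1]$ to a Brownian motion $(W,G^M)$. By Skorokhod's representation theorem, we may take this convergence to be almost sure and uniform. The short-range entries of $V_N^M$ then converge to $G^M$.

For the long-range entries, let $\rho_{kl}(v)=\int g_k^M(x)'g_l^M(x+v)dx$. Since the $g_k^M$ are step functions, we have for fixed $M$, uniformly in $r$,
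\begin{equation}\label{eq:rho}
N^{1-d_k-d_l}\,\E X_0(\phi_k)X_r(\phi_l)=\frac1N\sum_jg_k^M\big(\tfrac jN\big)'g_l^M\big(\tfrac{j+r}N\big)=\rho_{kl}\big(\tfrac rN\big)+O(1/N).
\end{equation}
By \eqref{eq:U}, the entry $(k,l,\ell)$ of $V_N^M(t)$ therefore equals
\[
\frac1N\sum_{n=1}^{\lfloor Nt\rfloor}\Big(U_k^M[W_N]\big(\tfrac nN\big)\,U_l^M[W_N]\big(\tfrac nN\big)-\rho_{kl}(0)\Big)+O(1/N).
\]
Now $U_k^M[W_N]$ converges uniformly on $[0,1]$ to the continuous function $U_k^M[W]$. So these Riemann sums converge, uniformly in $t$, to
\[
Z^M_{kl}(t)=\int_0^t\Big(U_k^M[W](v)\,U_l^M[W](v)-\rho_{kl}(0)\Big)dv .
\]
Thus $V_N^M\tolaw V^M$, where $V^M$ is the continuous process with entries $Z_{kl}^M$ and $G^M_{kl,\ell}$.

By \eqref{eq:approx} and (B), the sequences $(V_N)$ and $(V^M)$ converge in law in $\mathbb D^q$ to a common limit. This limit has continuous paths because $C[0,1]^q$ is closed. It remains to identify its finite-dimensional distributions.

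\subsubsection{Identification of the limit}\label{ss:M}
By \eqref{eq:U}, \eqref{eq:ito} and the continuity of the linear map $I_2$, we have $Z_{kl}^M(t)=I_2(f^M_{kl,t})$. Here $f^M_{kl,t}$ is the kernel in \eqref{eq:Z} with $g_k^M,g_l^M$ in place of $g_k,g_l$. Dominated convergence in $v$ gives $f^M_{kl,t}\to f_{kl,t}$ wherever $F<\infty$. Since $|f^M_{kl,t}|\le CF$, the convergence holds in $L^2$ by \eqref{eq:F}. Hence $Z^M_{kl}(t)\to Z_{kl}(t)$ in $L^2$.

For the Gaussian part, take filters $a,b,\tilde a,\tilde b$ and write $\gamma_{ab}(r)=\sum_ja_j'b_{j+r}$. Independence of the innovations gives
\begin{align}
\Cov\big(X_0(a)X_0(b),X_r(\tilde a)X_r(\tilde b)\big)
&=\gamma_{a\tilde a}(r)\gamma_{b\tilde b}(r)+\gamma_{a\tilde b}(r)\gamma_{b\tilde a}(r)\notag\\
&\quad+\sum_j\kappa(a_j,b_j,\tilde a_{j+r},\tilde b_{j+r}),\label{eq:cum}\\
\E\big[X_0(a)X_0(b)\varepsilon_{-j}\big]&=\E\big[(a_j'\varepsilon_0)(b_j'\varepsilon_0)\varepsilon_0\big].\notag
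\end{align}
So the covariances of $(W,G^M)$ are \eqref{eq:GG} and \eqref{eq:GW}, computed with truncated filters.

The untruncated series converge absolutely, even when each $\gamma$ is written out as a sum. For the cumulant and third-moment series, this follows from $\sum_j|a_j||b_j|\le\|a\|\|b\|$. For the others, \eqref{eq:decay} and \eqref{eq:beta} give
\[
\sum_j|\psi_{k,j}||\psi_{l,j+r}|\le C\langle r\rangle^{\bar d_k+\bar d_l-1}.
\]
Each product in \eqref{eq:GG} is thus $O(\langle r\rangle^{s-2})$, with $s=\bar d_{k_1}+\bar d_{l_1}+\bar d_{k_2}+\bar d_{l_2}<1$.

Consequently, $\Sigma_M=\Var G^M(1)$ and $c_M=\E G^M(1)W(1)'$ converge to the matrices given by \eqref{eq:GG} and \eqref{eq:GW}. Without changing the law of $V^M$, we may take
\[
G^M=c_MW+(\Sigma_M-c_Mc_M')^{1/2}\widetilde W
\]
for all $M$, with one standard Brownian motion $\widetilde W$ independent of $W$. Then $G^M(t)$ converges in $L^2$ to $(G^{\mathrm S}_\ell(t))_{\ell\le L}$. Hence $V^M(t)$ converges in $L^2$ to the asserted limit, which proves the convergence in law. The two blocks are uncorrelated because a double Wiener--It\^o integral with respect to $W$ is orthogonal to every $W(t)$ and $\widetilde W(t)$.

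Finally, consider second moments. For fixed $M$, the variance of each entry of $V_N^M(1)$ converges to that of $V^M(1)$. On $\IS$, this holds by $2M$-dependence. On $\IL$, \eqref{eq:cum} and \eqref{eq:rho} show that the variance is
\[
\frac1{N^2}\sum_{n_1,n_2=1}^N(\rho_{kk}\rho_{ll}+\rho_{kl}\rho_{lk})\Big(\frac{n_2-n_1}N\Big)+O(1/N),
\]
a Riemann sum for $\Var Z^M_{kl}(1)$. Together with the convergence in law, this makes $|V_N^M(1)|^2$ uniformly integrable in $N$, so the whole covariance matrix converges. Now let $M\to\infty$, using \eqref{eq:approx} and the $L^2$ convergence of $V^M(1)$. \qed

\subsection{Properties of the limit process}
\begin{proof}[Proof of Proposition \ref{p:limit}]
Note that $\tilde f_{kl,t}=\frac12(f_{kl,t}+f_{lk,t})$. In particular, $Z_{kl}=Z_{lk}$.

(i) The process $Z^{\mathrm L}$ is a function of the processes $(\alpha_k^\pm)'W$, where $k$ occurs in $\IL$. Under the stated condition, these are uncorrelated with $G^{\mathrm S}_\ell$. Being jointly Gaussian with it, they are independent of it.

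For the converse, we verify the contraction condition of \"Ust\"unel and Zakai (1989) directly and evaluate it. Assume independence, and fix $(k,l)\in\IL$ and $(k_1,l_1)\in\IS$. Put $c=c_{k_1l_1,\ell}$ and $u=c\ind_{[0,1]}$. Then $G_{k_1l_1,\ell}(1)-I_1(u)$ is centered and independent of $W$. By the multiplication formula (Nualart, 2006, Proposition 1.1.3), the second-chaos component of $I_2(f)^2$ is $4I_2(\int\tilde f(x,z)\tilde f(y,z)'dz)$. Therefore
\[
0=\Cov\big(Z_{kl}(t)^2,G_{k_1l_1,\ell}(1)^2\big)=\Cov\big(Z_{kl}(t)^2,I_1(u)^2\big)=8\int\Big|\int\tilde f_{kl,t}(x,y)u(y)dy\Big|^2dx .
\]
Let $\beta_k(v)=\int_0^1c'g_k(v-y)dy=c'\big(\alpha_k^+v^{d_k}+\alpha_k^-(1-v)^{d_k}\big)/d_k$ for $v\in[0,1]$. For $x<0$, twice the inner integral above equals
\[
\int_0^t\Big(\alpha_k^+(v-x)^{d_k-1}\beta_l(v)+\alpha_l^+(v-x)^{d_l-1}\beta_k(v)\Big)dv .
\]
This is continuous in $x$, so it vanishes for all $x<0$ and $t\in[0,1]$. Differentiating in $t$ and using the rank of $A^+$, we get $\beta_k\equiv\beta_l\equiv0$, whether or not $k=l$. The values $v=1$ and $v=0$ give $c'\alpha_k^{\pm}=0$.

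(ii) Suppose that $\sum\nu_{kl}Z_{kl}(1)=0$ for a symmetric matrix $\nu$ supported on $\IL$. The kernel $\sum\nu_{kl}f_{kl,1}$ equals its symmetrization, so it vanishes almost everywhere by \eqref{eq:ito}. For $x,y<0$, it equals $(A^+)'BA^+$ with
\[
B_{kl}=\nu_{kl}\int_0^1(v-x)^{d_k-1}(v-y)^{d_l-1}dv .
\]
Since $A^+$ has rank $p_1$, we obtain $B=0$, and hence $\nu=0$.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bai, S. and Taqqu, M. S. (2013). Multivariate limits of multilinear polynomial-form processes with long memory. \emph{Statist. Probab. Lett.} 83. arXiv:1304.5209.

Ben Hariz, S. (2026). A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

Billingsley, P. (1956). The invariance principle for dependent random variables. \emph{Trans. Amer. Math. Soc.} 83, 250--268.

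Dehling, H., Durieu, O. and Voln\'y, D. (2009). New techniques for empirical processes of dependent data. \emph{Stochastic Process. Appl.} 119, 3699--3718.

D\"uker, M.-C. (2020). Limit theorems in the context of multivariate long-range dependence. \emph{Stochastic Process. Appl.} 130. Our numbering and comments refer to arXiv:1704.08609.

D\"uker, M.-C. and Zoubouloglou, P. (2025). Scaling limits for sample autocovariance operators of Hilbert space-valued linear processes. arXiv:2506.17168.

Giraitis, L., Koul, H. L. and Surgailis, D. (2012). \emph{Large Sample Inference for Long Memory Processes}. Imperial College Press.

Hannan, E. J. (1979). The central limit theorem for time series regression. \emph{Stochastic Process. Appl.} 9, 281--289.

Horv\'ath, L. and Kokoszka, P. (2008). Sample autocovariances of long-memory time series. \emph{Bernoulli} 14, 405--418.

Kouritzin, M. A. (1995). Strong approximation for cross-covariances of linear variables with long-range dependence. \emph{Stochastic Process. Appl.} 60, 343--353.

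Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

Pipiras, V. and Taqqu, M. S. (2010). Regularization and integral representations of Hermite processes. \emph{Statist. Probab. Lett.} 80, 2014--2023.

Surgailis, D. (1982). Zones of attraction of self-similar multiple integrals. \emph{Lithuanian Math. J.} 22, 327--340.

\"Ust\"unel, A. S. and Zakai, M. (1989). On independence and conditioning on Wiener space. \emph{Ann. Probab.} 17, 1441--1453.

Wu, W. B., Huang, Y. and Zheng, W. (2010). Covariances estimation for long-memory processes. \emph{Adv. in Appl. Probab.} 42, 137--157.
\par}

\end{document}
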